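\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[breaklinks]{hyperref}

\newcommand{\RR}{\mathbf{R}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\TT}{\mathbf{T}}
\newcommand{\Qlbar}{\overline{\QQ}_\ell}
\newcommand{\AFf}{\mathbf{A}_{F,\mathrm{f}}}
\newcommand{\AEf}{\mathbf{A}_{E,\mathrm{f}}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\uk}{\underline{k}}
\newcommand{\ut}{\underline{t}}
\newcommand{\ua}{\underline{a}}
\newcommand{\stbt}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ver}{Ver}
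\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\nrd}{nrd}
\DeclareMathOperator{\tr}{tr}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}

\begin{document}

\title{Non-paritious Hilbert modular forms and their $\ell$-adic twists}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Demb\'el\'e, Loeffler and Pacetti attached to a non-paritious Hilbert eigenform a Galois representation valued in the $L$-group of a group $G^*$ lying between $\SL_2$ and $\GL_2$. Their proof patches together representations defined over infinitely many CM fields.

We give a direct construction. After twisting by one $\ell$-adic character of the finite id\`eles, the eigenform is a limit of forms of parallel weight two. It therefore has a two-dimensional Galois representation, which we induce and untwist. No auxiliary field or irreducibility theorem is needed, and the result includes CM forms and forms of partial weight one.
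\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

\subsection*{Background}
Let $\Pi$ be generated by a cuspidal Hilbert eigenform over a totally real field $F$. If the components of its weight have different parities, then no twist of $\Pi$ by a Hecke character is $L$-algebraic in the sense of Buzzard and Gee \cite{BG}. Its restriction to the group $G^*$ of matrices with determinant in a subfield $E$ may nevertheless be $L$-algebraic. In that case Demb\'el\'e, Loeffler and Pacetti \cite[Theorem 3.5]{DLP} construct the predicted homomorphism $\Gamma_E\to{}^LG^*(\Qlbar)$, for non-CM $\Pi$. This refines the projective representation found by Patrikis \cite{Pat15}.

They begin with the representations that Blasius and Rogawski \cite{BR} attach to twists of $\Pi$ over CM extensions of $F$. An irreducibility theorem lets them extend each resulting homomorphism to $\Gamma_E$, up to a quadratic twist. A patching argument over infinitely many CM fields then fixes the twist.

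\subsection*{Goals of this article}
We prove the same theorem without any of these steps, starting from the Galois representations for parallel weight two. The argument has three parts.
\begin{enumerate}
\item The failure of algebraicity comes from a character $\alpha\mapsto\prod_\sigma\sigma(\alpha)^{a_\sigma}$ of $F^{\times+}$ with fractional exponents. We extend it to a continuous $\ell$-adic character $\chi$ of the finite id\`eles.
\item Twisting by $\chi$ puts an $\ell$-adic lattice in the coefficient system of $\Pi$. Reducing this lattice modulo $\ell^n$ gives congruences with weight two, and hence a representation $\rho\colon\Gamma_F\to\GL_2(\Qlbar)$ attached to $\Pi\otimes\chi$.
\item On $E$ the exponents add up to integers, so $\chi$ gives a character $\chi_E$ of $\Gamma_E$. The required homomorphism is $\chi_E^{-1}$ times the image of $\Ind\rho$ in ${}^LG^*$.
\end{enumerate}
The closest precedent is the recent construction of mod $\ell$ representations by Diamond and Sasaki \cite{DiSa}, which uses torsion-valued versions of $\chi$ and congruences on quaternion algebras.

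Sections \ref{sect:L} and \ref{sect:HMF} fix conventions and construct $\chi$. Section \ref{sect:galois} proves the main theorem (Theorem \ref{thm:main}) when all weights are at least $2$, which is the range covered by the proof in \cite{DLP}. The statement there does not explicitly exclude weight one, so we add that case in Section \ref{sect:one}. Section \ref{sect:relation} discusses earlier work.

\subsection*{Notation}
\begin{itemize}
\item $E\subseteq F$ are totally real fields, with absolute Galois groups $\Gamma_E\supseteq\Gamma_F$. We write $\Sigma_F$ for the set of real places, $F^{\times+}$ for the totally positive elements, and $\AFf$ for the finite ad\`eles.
\item A prime $v$ has norm $q_v$, uniformiser $\varpi_v$ and geometric Frobenius $\Frob_v$. Class field theory sends $\varpi_v$ to $\Frob_v$, and $\|\varpi_v\|=q_v^{-1}$.
\item We fix a prime $\ell$ and an isomorphism $\iota\colon\CC\to\Qlbar$, and identify the two fields. Continuity refers to the $\ell$-adic topology. Each $\sigma\in\Sigma_F$ extends to a map $F_\ell=F\otimes\QQ_\ell\to\Qlbar$, and $x_\ell$ is the component at $\ell$ of an ad\`ele $x$.
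\item $x^{\ua}$ means $\prod_\sigma\sigma(x)^{a_\sigma}$. Here either $x\in F_\ell^\times$ and the $a_\sigma$ are integers, or $x\in F^{\times+}$ and the powers are taken in $\RR_{>0}$. A number used as a weight stands for the constant vector.
\end{itemize}

\section{L-groups}\label{sect:L}

\subsection{The group $G^*$}
Let $G=\Res_{F/E}\GL_2$, and let $G^*\subseteq G$ be the inverse image of $\GL_1\subseteq\Res_{F/E}\GL_1$ under the determinant. Put $I=\Gamma_E/\Gamma_F$, so that $\hat G=\GL_2^I$. We view ${}^LG=\hat G\rtimes\Gamma_E$ as the group of pairs $(m,\gamma)$, where $m$ is an automorphism of $\bigoplus_{i\in I}\Qlbar^2$ taking the $i$-th summand to the $\gamma i$-th. Then ${}^LG^*$ is the quotient of ${}^LG$ by the kernel of the product map $Z(\hat G)=\GL_1^I\to\GL_1$. It contains a central $\GL_1$, dual to $\det\colon G^*\to\GL_1$, so its elements can be multiplied by scalars.

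We recall the Satake parameters of these groups (see \cite{Borel}). Let $w$ be a prime of $E$ unramified in $F$. The orbits of $\Frob_w$ on $I$ correspond to the primes $v\mid w$, and their lengths are the residue degrees $f_v$. The $\hat G$-conjugacy class of $(m,\Frob_w)$ is determined by the conjugacy classes of $m^{f_v}$ on one summand from each orbit. For the parameter of an unramified representation $\bigotimes_{v\mid w}\pi_v$ of $G(E_w)$, these classes are the parameters of the $\pi_v$. Its image in ${}^LG^*$ is the parameter of every unramified $G^*(E_w)$-constituent. Twisting a representation of $G^*(E_w)$ by an unramified character $\xi$ of $E_w^\times$ multiplies its parameter by $\xi(\varpi_w)$.

A homomorphism from a Galois group to an $L$-group is \emph{admissible} if it is continuous and is a section of the natural projection. We say that it \emph{matches} an unramified local representation $\pi_w$ if it is unramified at $w$ and the semisimple part of the image of $\Frob_w$ is conjugate, under the dual group, to the parameter of $\pi_w$.

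\begin{remark}
Passing to the semisimple part is the usual convention. It is also how \cite[Theorem 3.5]{DLP} must be read, since the results of \cite{BR} used there determine only characteristic polynomials of Frobenius.
\end{remark}

\subsection{Weil restriction}
Choose coset representatives for $I$. For a continuous $\rho\colon\Gamma_F\to\GL_2(\Qlbar)$, the map $\gamma\mapsto\big((\Ind_{\Gamma_F}^{\Gamma_E}\rho)(\gamma),\gamma\big)$ is an admissible homomorphism to ${}^LG(\Qlbar)$. Let $\rho^*$ be its projection to ${}^LG^*(\Qlbar)$.

\begin{lemma}\label{lem:ind}\leavevmode
\begin{enumerate}[(i)]
\item If $w$ is unramified in $F$ and $\rho$ matches $\pi_v$ for every $v\mid w$, then $\rho^*$ matches every unramified $G^*(E_w)$-constituent of $\bigotimes_{v\mid w}\pi_v$.
\item If $\psi$ is a character of $\Gamma_F$, then $(\rho\otimes\psi)^*=(\psi\circ\Ver)\cdot\rho^*$, where $\Ver\colon\Gamma_E^{\mathrm{ab}}\to\Gamma_F^{\mathrm{ab}}$ is the transfer.
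\end{enumerate}
\end{lemma}

\begin{proof}
(i) Inertia at $w$ acts trivially on $\Ind\rho$, and $\Frob_w^{f_v}$ acts on a summand in the orbit of $v$ by a conjugate of $\rho(\Frob_v)$. Taking semisimple parts commutes with taking powers and with the projection to ${}^LG^*$.

(ii) The twist multiplies $(\Ind\rho)(\gamma)$ by one scalar on each summand. The product of these scalars is $\psi(\Ver\gamma)$, by the definition of the transfer.
\end{proof}

\section{Hilbert modular forms}\label{sect:HMF}

\subsection{Weights and Satake parameters}
We use the normalisations of \cite{DLP}. Let $\uk\in\ZZ^{\Sigma_F}$ and $\ut\in\RR^{\Sigma_F}$, with $k_\sigma+2t_\sigma$ independent of $\sigma$, and let $\fH$ be the upper half-plane. The space $S_{\uk,\ut}$ consists of the holomorphic cusp forms $f$ on $\GL_2(\AFf)\times\fH^{\Sigma_F}$, of any level, with
\begin{equation}\label{eq:weight}
f(\gamma g,\gamma z)=\det(\gamma)^{1-\uk-\ut}(cz+d)^{\uk}f(g,z),\qquad\gamma=\stbt abcd\in\GL_2^+(F).
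\end{equation}
It vanishes unless all $k_\sigma\ge1$.

Let $\Pi$ be an irreducible $\GL_2(\AFf)$-subrepresentation of $S_{\uk,\ut}$. If $\Pi_v$ is unramified, write $\tau_v$ and $\omega_v$ for the eigenvalues of the Hecke operators $\cT(v)$ and $\cS(v)$ given by $\stbt100{\varpi_v}$ and $\stbt{\varpi_v}00{\varpi_v}$. The Satake parameter of $\Pi_v$ has trace $q_v^{-1/2}\tau_v$ and determinant $\omega_v$.

Let $\Pi^*$ be any irreducible $G^*(\AEf)$-constituent of $\Pi$. The Harish-Chandra parameter of $\Pi$ at $\sigma$ is $(t_\sigma-\frac12,\,k_\sigma+t_\sigma-\frac32)$. Modulo integral cocharacters, this is the central element $t_\sigma+\frac12$, and the projection to the dual group of $G^*$ adds up the central components. So $\Pi^*$ is $L$-algebraic, meaning that its parameters are integral, exactly when
\begin{equation}\label{eq:Lalg}
n_\kappa:=\sum_{\sigma\mid\kappa}\left(t_\sigma+\tfrac12\right)\in\ZZ\qquad\text{for all }\kappa\in\Sigma_E.
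\end{equation}
The differences of the $t_\sigma$ lie in $\frac12\ZZ$, so \eqref{eq:Lalg} forces $\ut$ to be rational.

\subsection{The twisting character}

\begin{definition}
Let $\ua\in\QQ^{\Sigma_F}$. A \emph{character of type $\ua$} is a continuous homomorphism $\chi\colon\AFf^\times\to L^\times$, for some finite extension $L/\QQ_\ell$, which is locally constant on the id\`eles away from $\ell$ and satisfies $\chi(\alpha)=\alpha^{\ua}$ for all $\alpha\in F^{\times+}$.
\end{definition}

For example, $\|\cdot\|^{h}$ has type $-h$ for $h\in\QQ$. Class field theory identifies the characters of type $0$ with the continuous characters of $\Gamma_F$, and restriction to $\AEf^\times$ with composition with $\Ver$.

\begin{lemma}\label{lem:char}
Characters of every type $\ua$ exist. Given a finite set $T$ of primes not dividing $\ell$, we may require the restriction to $\prod_{v\in T}\cO_{F,v}^\times$ to be any given finite-order character $\eta$.
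\end{lemma}

\begin{proof}
Let $C\subseteq\widehat\cO_F^\times$ be the subgroup of elements congruent to $1$ modulo a large power of $\ell$. On $C$ we have the continuous character
\[ \varepsilon(x)=\eta(x_T)\exp\Big(\sum_\sigma a_\sigma\log\sigma(x_\ell)\Big), \]
where $\exp$ and $\log$ are $\ell$-adic. Choose $N\ge1$ with $N\ua$ integral and $\eta^N=1$. Then $\varepsilon(u)=u^{\ua}$ for all $u$ in $(F^{\times+}\cap C)^N$, which has finite index in $\cO_F^\times$.

By Chevalley's theorem \cite[Th\'eor\`eme 1]{Chev}, a finite-index subgroup of $\cO_F^\times$ contains all units congruent to $1$ modulo some integer, which may be chosen prime to any given integer. So, after shrinking $C$ away from $\ell$ and $T$, we have $\varepsilon(u)=u^{\ua}$ on all of $F^{\times+}\cap C$. Thus $\alpha x\mapsto\alpha^{\ua}\varepsilon(x)$ is a well-defined character of $F^{\times+}C$. This subgroup is open and of finite index in $\AFf^\times$, and $\Qlbar^\times$ is divisible, so the character extends.

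The values of the extension have bounded degree over $\QQ_\ell$. They lie in one finite extension, because $\QQ_\ell$ has only finitely many extensions of each degree.
\end{proof}

\subsection{Quaternion groups}
Suppose $F\ne\QQ$, and let $r\in\{0,1\}$ have the parity of $[F:\QQ]$. Let $B$ be a quaternion algebra over $F$ split at all finite places and at exactly $r$ real places. It is a division algebra. Identify $(B\otimes_F\AFf)^\times$ with $\GL_2(\AFf)$, and let $B^+\subseteq B^\times$ consist of the elements of totally positive reduced norm.

Let $U=\prod U_v$ be an open compact subgroup whose elements are congruent to $1$ modulo $\ell^2$. The stabiliser in $B^+$ of any point of $\fH^r\times\GL_2(\AFf)/U$ is $F^\times\cap U$. Indeed, a stabilising element has finite order modulo the centre, so the ratio of its eigenvalues is a root of unity congruent to $1$ modulo $\ell^2$, and hence is $1$. The quotient
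\[ Y_U=B^+\backslash\big(\fH^r\times\GL_2(\AFf)/U\big) \]
is a finite set or a compact Riemann surface. In particular, $H^*(Y_U,\ZZ)$ is torsion-free.

When all $k_\sigma\ge2$, let $W_0=\bigotimes_\sigma(\Sym^{k_\sigma-2}\Qlbar^2)^\vee$, with $\GL_2(F_\ell)$ acting on the $\sigma$-th factor through $\sigma$. Let $W$ be the representation $W_0\otimes\nrd^{-\ut}$ of $B^+$. An element $\alpha\in F^\times$ acts on both $W$ and $\Pi$ by $\alpha^{2-\uk}(\alpha^2)^{-\ut}$. So if $\Pi^U\ne0$, then $F^\times\cap U$ acts trivially on $W$, and $W$ defines a local system on $Y_U$.

The Jacquet--Langlands correspondence \cite[\S16]{JL} and Matsushima's formula \cite[Chapter VII]{BW} give the following. Both are theorems over $\CC$, and neither involves a parity condition.

\begin{theorem}[Jacquet--Langlands, Matsushima]\label{thm:JL}
Let $Q$ be a finite set of primes with $U_v=\GL_2(\cO_{F,v})$ for $v\notin Q$, and consider the Hecke operators outside $Q$.
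\begin{enumerate}[(i)]
\item If all $k_\sigma\ge2$ and $\Pi^U\ne0$, then the eigenvalues of $\Pi$ occur in $H^r(Y_U,W)$.
\item $H^*(Y_U,\CC)$ has a basis of eigenvectors. Each has the eigenvalues of an irreducible subrepresentation of $S_{2,0}$, or of $\psi\circ\det$ for a finite-order Hecke character $\psi$, in either case unramified outside $Q$.
\end{enumerate}
\end{theorem}

\section{Galois representations}\label{sect:galois}

\subsection{Setup}
Let $Q$ be a finite set of primes of $F$ containing those above $\ell$. Let $\TT$ be the polynomial ring $\ZZ_\ell[\cT(v),\cS(v):v\notin Q]$. Call a $\ZZ_\ell$-algebra homomorphism $\lambda\colon\TT\to\Qlbar$ \emph{Galois} if there is a continuous semisimple $\rho\colon\Gamma_F\to\GL_2(\Qlbar)$, unramified outside $Q$, with
\[ \tr\rho(\Frob_v)=\lambda(\cT(v)),\qquad\det\rho(\Frob_v)=q_v\lambda(\cS(v))\qquad(v\notin Q). \]
The only two-dimensional representations that we take from the literature are the following \cite{Car,Tay89,Del,DeSe}.

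\begin{theorem}[Carayol, Taylor; Deligne, Deligne--Serre]\label{thm:known}
Suppose that $\uk=(2,\dots,2)$ or that $F=\QQ$. Then the eigenvalue system of an irreducible subrepresentation of $S_{\uk,0}$ unramified outside $Q$ is Galois.
\end{theorem}

The system of $\psi\circ\det$ is also Galois, with representation $\psi\oplus\psi\|\cdot\|^{-1}$. So every system in Theorem \ref{thm:JL}(ii) is Galois. The next lemma is the limiting argument of Wiles and Taylor.

\begin{lemma}\label{lem:limit}
Let $\lambda\colon\TT\to\cO$ be a $\ZZ_\ell$-algebra homomorphism, where $\cO$ is the ring of integers of a finite extension of $\QQ_\ell$. Suppose that for each $n\ge1$ there are finitely many Galois systems $\mu_i$ with $\lambda(\bigcap_i\ker\mu_i)\subseteq\ell^n\cO$. Then $\lambda$ is Galois.
\end{lemma}

\begin{proof}
Fix $n$, and let $\rho_i$ correspond to $\mu_i$. Each $\rho_i$ is defined over the integers of a finite extension of $\QQ_\ell$. So the image $A$ of $\TT$ in $\prod_i\Qlbar$ is a finitely generated $\ZZ_\ell$-module, and is closed. By Chebotarev's theorem, $(\tr\rho_i)_i$ and $(\det\rho_i)_i$ take values in $A$.

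By hypothesis, $\lambda$ induces a map $A\to\cO/\ell^n$. Composing, we get two continuous functions $\Gamma_F\to\cO/\ell^n$, unramified outside $Q$, with values $\lambda(\cT(v))$ and $q_v\lambda(\cS(v))$ at $\Frob_v$. By Chebotarev's theorem again, they are compatible as $n$ varies. Their limits $T,D\colon\Gamma_F\to\cO$ inherit the identities satisfied by traces and determinants of $2\times2$ matrices. So $T$ is a continuous pseudo-representation of dimension $2$, and $2D(\gamma)=T(\gamma)^2-T(\gamma^2)$. Any such $T$ is the trace of a continuous semisimple two-dimensional representation over $\Qlbar$ \cite[Theorem 1]{Tay91}, whose determinant is then $D$.
\end{proof}

\subsection{Representations over $F$}

\begin{theorem}\label{thm:twist}
Let $\Pi$ be an irreducible subrepresentation of $S_{\uk,\ut}$, with $\ut$ rational, and let $\chi$ have type $\ut+\frac12$. There is a continuous semisimple representation
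\[ \rho_{\Pi,\chi}\colon\Gamma_F\to\GL_2(\Qlbar) \]
which matches $\Pi_v\otimes\chi_v$ at every $v\nmid\ell$ where $\Pi$ and $\chi$ are unramified.
\end{theorem}

\begin{proof}
Let $Q$ be the set of excluded primes, and put $\theta=\chi\|\cdot\|^{1/2}$, which has type $\ut$. We must show that the system
\[ \lambda(\cT(v))=\theta(\varpi_v)\tau_v,\qquad\lambda(\cS(v))=\theta(\varpi_v)^2\omega_v \]
is Galois. If $F=\QQ$, apply Theorem \ref{thm:known} to $\Pi\otimes\|\cdot\|^{-t}$ and twist by the Galois character $\theta\|\cdot\|^t$. Now let $F\ne\QQ$ and assume all $k_\sigma\ge2$. The other weights are treated in Section \ref{sect:one}.

\emph{Step 1: a lattice.} Choose $U$ as in Theorem \ref{thm:JL}, small enough that $\Pi^U\ne0$ and that $\theta(\det U_v)=1$ for all $v\nmid\ell$. Let $V$ be the space $W_0$ with the action
\[ u\cdot x=\theta(\det u)^{-1}u_\ell x\qquad(u\in U). \]
This action is continuous and depends only on $u_\ell$. Consider the bijection
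\[ (z,g,x)\longmapsto\big(z,\,g,\,\theta(\det g)\,g_\ell^{-1}x\big) \]
of $\fH^r\times\GL_2(\AFf)\times W_0$. Since $\theta(\nrd\gamma)=(\nrd\gamma)^{\ut}$ for $\gamma\in B^+$, it transforms the relation
\[ (z,g,x)\sim\big(\gamma z,\gamma gu,(\nrd\gamma)^{-\ut}\gamma x\big)\qquad\text{into}\qquad(z,g,x)\sim(\gamma z,\gamma gu,u^{-1}\cdot x). \]
So it identifies the local system $W$ on $Y_U$ with the one defined by the $U$-module $V$. It multiplies the effect of right translation by $g'\in\GL_2(F_v)$, for $v\notin Q$, by $\theta(\det g')$. By Theorem \ref{thm:JL}(i), therefore, $\lambda$ occurs in $H^r(Y_U,V)$.

The representation $V$ is defined over a finite extension of $\QQ_\ell$, with ring of integers $\cO$. As $U$ is compact, it preserves an $\cO$-lattice $\Lambda$. The Hecke module $H=H^r(Y_U,\Lambda)$ is finitely generated over $\cO$, and $\lambda$ occurs in $H\otimes_\cO\Qlbar$. After enlarging $\cO$, we thus have $\lambda(\TT)\subseteq\cO$.

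\emph{Step 2: congruences.} Fix $n$ and put $M=\Lambda/\ell^{2n}\Lambda$. The kernel $U'$ of the action of $U$ on $M$ is open, and differs from $U$ only at $\ell$. Let $\mu_i$ be the systems occurring in $H^*(Y_{U'},\CC)$, all of which are Galois, and let $P\in\bigcap_i\ker\mu_i$.

By Theorem \ref{thm:JL}(ii), $P$ kills $H^*(Y_{U'},\CC)$. The integral cohomology is torsion-free and $M$ is constant on $Y_{U'}$, so $P$ also kills
\[ H^*(Y_{U'},M)=H^*(Y_{U'},\ZZ_\ell)\otimes M. \]
The covering $Y_{U'}\to Y_U$ is Galois, with group $\Delta=U/U'(F^\times\cap U)$, and the Hecke correspondences outside $Q$ lift to it $\Delta$-equivariantly. The kernel of $H^r(Y_U,M)\to H^r(Y_{U'},M)$ is zero if $r=0$, and is $H^1(\Delta,H^0(Y_{U'},M))$ if $r=1$. In both cases $P$ kills the kernel and the target, so $P^2$ kills $H^r(Y_U,M)$.

This last group contains $H/\ell^{2n}H$. Hence $P^2H\subseteq\ell^{2n}H$, and the eigenvalue $\lambda(P)$ lies in $\ell^n\cO$. Lemma \ref{lem:limit} now applies.
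\end{proof}

\subsection{Representations into ${}^LG^*$}

\begin{theorem}\label{thm:main}
Let $\Pi$ be an irreducible subrepresentation of $S_{\uk,\ut}$, and let $E\subseteq F$ be a subfield for which $\Pi^*$ is $L$-algebraic. For every $\ell$ and $\iota$, there is an admissible homomorphism
\[ r^*_{\Pi,\iota}\colon\Gamma_E\to{}^LG^*(\Qlbar) \]
which matches $\Pi^*_w$ at every prime $w\nmid\ell$ where $G^*$ and $\Pi^*$ are unramified.
\end{theorem}

\begin{proof}
Choose $\chi$ of type $\ut+\frac12$. The $n_\kappa$ in \eqref{eq:Lalg} are integers, so we can define
\[ \chi_E(x)=\chi(x)\prod_{\kappa\in\Sigma_E}\kappa(x_\ell)^{-n_\kappa}\qquad(x\in\AEf^\times). \]
This character agrees with $\chi$ away from $\ell$. It is trivial on $E^{\times+}$, so it is a character of $\Gamma_E$. Set
\[ r^*_{\Pi,\iota}=\chi_E^{-1}\cdot\rho_{\Pi,\chi}^*. \]

Any other choice of $\chi$ has the form $\chi\psi$, with $\psi$ a character of $\Gamma_F$. We have $(\chi\psi)_E=\chi_E\cdot(\psi\circ\Ver)$, and $\rho_{\Pi,\chi\psi}\cong\rho_{\Pi,\chi}\otimes\psi$ by Chebotarev's theorem. By Lemma \ref{lem:ind}(ii), the conjugacy class of $r^*_{\Pi,\iota}$ does not depend on $\chi$. We may therefore choose $\chi$ to suit a given $w$.

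Suppose first that $\Pi$ is unramified above $w$. By Lemma \ref{lem:char}, we can take $\chi$ unramified above $w$ too. Then $\rho^*_{\Pi,\chi}$ matches $\Pi_w^*\otimes\chi|_{E_w^\times}$, by Theorem \ref{thm:twist} and Lemma \ref{lem:ind}(i). The factor $\chi_E^{-1}$ removes the twist.

It can also happen that $\Pi^*_w$ is unramified while $\Pi_w$ is not. Put $K=\prod_{v\mid w}\GL_2(\cO_{F,v})$ and $K^*=K\cap G^*(E_w)$. The hyperspecial subgroups of $G^*(E_w)$ are conjugate under $G(E_w)$, so $\Pi_w^{K^*}\ne0$. The determinant identifies $K/K^*$ with $(\prod_{v\mid w}\cO_{F,v}^\times)/\cO_{E,w}^\times$, and this abelian group has an eigenvector in $\Pi_w^{K^*}$. The construction of Lemma \ref{lem:char} with $\ua=0$ thus gives a finite-order Hecke character $\eta$, trivial on $\cO_{E,w}^\times$, such that $\Pi\otimes\eta\subseteq S_{\uk,\ut}$ is unramified above $w$. Take $\chi=\eta\chi_0$ with $\chi_0$ unramified above $w$. Then $\rho_{\Pi,\chi}\cong\rho_{\Pi\otimes\eta,\chi_0}$ matches $\Pi_v\otimes\chi_v$ for all $v\mid w$, and we conclude as before.
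\end{proof}

\section{The case of partial weight one}\label{sect:one}

We now deduce Theorem \ref{thm:twist}, and with it Theorem \ref{thm:main}, when some $k_\sigma=1$. We keep the notation $Q$, $\theta$, $\lambda$. Let $U_1(\fN)$ be the group of matrices in $\GL_2(\widehat\cO_F)$ congruent to $\stbt**01$ modulo $\fN$. By strong approximation, a form $f$ of this level is determined by the expansions
\[ f\left(\stbt y001,z\right)=\sum_{\alpha\in F}c_f(\alpha,y)\,e^{2\pi i\tr(\alpha z)}\qquad(y\in\AFf^\times). \]
We use two facts about Fourier coefficients.
\begin{enumerate}[(a)]
\item The classical cusp forms of weight $\uk$ for a congruence subgroup of $\SL_2(F)$ have a basis whose coefficients are integers of a number field (see \cite[\S1]{Shi} and \cite[\S1.2]{Katz}).
\item For some $m>0$ there is a modular form $h$ of level one and parallel weight $(m,1-m)$, with trivial nebentypus, whose expansions have coefficients in $\ZZ_{(\ell)}$ and are all congruent to $1$ modulo $\ell$. Trivial nebentypus means that $\cS(v)h=q_v^mh$. This is a result of Hida \cite[Lemma 1.4.2]{Wiles}, in the form given in \cite[Theorem 3]{Sil}.
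\end{enumerate}

\begin{proof}[End of the proof of Theorem \ref{thm:twist}]
Let $f\in\Pi$ be non-zero of level $U_1(\fN)$, with $\fN$ supported on $Q$. Let $\TT$ act on forms of this level through the operators $\theta(\varpi_v)\cT(v)$ and $\theta(\varpi_v)^2\cS(v)$, so that it acts on $f$ by $\lambda$.

The character $\theta_1(y)=\theta(y)y_\ell^{\uk-1}$ has type $\uk+\ut-1$. For a cusp form $\phi$ of level $U_1(\fN)$ and any weight, put $b_\phi(y)=\theta_1(y)c_\phi(1,y)$. This function is supported on $\mathfrak d^{-1}\widehat\cO_F$, where $\mathfrak d$ is the different. Suppose $\cS(v)\in\TT$ acts on $\phi$ by a scalar $s$. The coset representatives $\stbt{\varpi_v}x01$ and $\stbt100{\varpi_v}$ show that $\cT(v)\in\TT$ replaces $b_\phi$ by
\begin{equation}\label{eq:hecke}
y\longmapsto q_v\,b_\phi(\varpi_vy)+s\,b_\phi(\varpi_v^{-1}y)\qquad(y\in\mathfrak d^{-1}\widehat\cO_F).
\end{equation}

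Taking $\gamma=\stbt\alpha001$ in \eqref{eq:weight} gives $\theta_1(y)c_f(\alpha,y)=b_f(\alpha y)$ for $\alpha\in F^{\times+}$. Also $b_f(uy)=\theta_1(u)b_f(y)$ for $u\in\widehat\cO_F^\times$. By (a) and the finiteness of the narrow class group, the values of $b_f$ form a bounded subset of a finite extension of $\QQ_\ell$. Rescale $f$ so that they lie in its ring of integers $\cO$ and include a unit. If $\omega$ is the central character of $\Pi$, then $y\mapsto\theta(y)^2\omega(y)y_\ell^{\uk-2}$ is trivial on $F^{\times+}$, so it is a Galois character. After enlarging $\cO$, we therefore have $\lambda(\cS(v))\in\cO$ for all $v\notin Q$. By \eqref{eq:hecke}, $\lambda(\TT)\subseteq\cO$.

Fix $n$, and put $j=(\ell-1)\ell^n$ and $\phi=fh^j$. This is a cusp form of weight $(\uk+jm,\ut-jm)$. Modulo $\ell^n$ we have $h^j\equiv1$ and $q_v^{jm}\equiv1$. So $b_\phi\equiv b_f$, and the eigenvalues of $\cS(v)$ on $\phi$ and $f$ are congruent. Applying \eqref{eq:hecke} repeatedly gives
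\[ b_{P\phi}\equiv b_{Pf}=\lambda(P)\,b_f\pmod{\ell^n}\qquad\text{for all }P\in\TT. \]

The cusp forms with the weight and level of $\phi$ have a finite basis of $\TT$-eigenvectors. Their systems $\mu_i$ are Galois by the case already proved, since $\theta(y)y_\ell^{-jm}$ has type $\ut-jm$ and agrees with $\theta$ away from $\ell$. If $P\in\bigcap_i\ker\mu_i$, then $P\phi=0$, so $\lambda(P)\in\ell^n\cO$. By Lemma \ref{lem:limit}, $\lambda$ is Galois.
\end{proof}

\section{Relation to earlier constructions}\label{sect:relation}

Theorem \ref{thm:main}, for non-CM forms with all $k_\sigma\ge2$, is due to Demb\'el\'e, Loeffler and Pacetti. So is the idea of inducing a twisted representation and cancelling the twist in the centre of ${}^LG^*$. They twist by a Hecke character, and one of the required infinity type exists only after passing to a field such as a CM extension. The character of Lemma \ref{lem:char} is not required to be trivial on principal id\`eles. It exists over $F$ itself, which is why there is nothing to descend or patch.

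The projectivisation of $\rho_{\Pi,\chi}$ recovers the $\GL_2$ case of Patrikis' projective representations \cite{Pat15}. These lift to $\GL_2(\Qlbar)$ by a theorem of Tate, and such lifts are studied in \cite{Pat19}. However, a projective representation and the determinant of a lift only determine each Frobenius trace up to sign. Theorem \ref{thm:twist} specifies these signs, which is what the passage to ${}^LG^*$ needs.

Diamond and Sasaki \cite[Theorem 1]{DiSa} attach Galois representations to mod $\ell$ Hilbert eigenforms of arbitrary weight. Following remarks of Loeffler and Boxer, they lift a twist to a non-algebraic form in characteristic zero, and then find congruences on a quaternion algebra. They also record the analogue of Lemma \ref{lem:char} for coefficient rings killed by a power of $\ell$. The proof of Theorem \ref{thm:twist} can be seen as a characteristic zero counterpart of their argument.

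The remaining techniques are classical. Reduction to weight two by trivialising the coefficients modulo $\ell^n$ goes back to Shimura, and was developed for quaternion algebras by Hida \cite{Hida}. Limits of pseudo-representations come from \cite{Wiles,Tay89,Tay91}. Multiplication by a form congruent to $1$ is the method of \cite{DeSe} and \cite{Wiles}, and paritious forms of partial weight one were treated through congruences by Jarvis \cite{Jar}.

\end{document}
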